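\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[bookmarksnumbered]{hyperref}

\title{Projections of H\"older Gibbs States by Long Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Piraino's theorem that a fiber-wise mixing $1$-block factor map sends a H\"older Gibbs state on a mixing shift of finite type to a H\"older Gibbs state. The new potential is the logarithm of a limiting quotient of two partition functions. We compute this quotient by long division, and each step removes a fixed fraction of the remainder. The proof starts from the Gibbs inequality and uses neither Hilbert's projective metric nor the eigendata of the transfer operator.
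\end{abstract}

\section{Introduction}

Gibbs states for H\"older potentials are the basic invariant measures of thermodynamic formalism \cite{Bowen}. When some symbols of the alphabet are identified, the image of such a measure may leave this class, even if the original measure is Markov (\cite{CU03}, \cite[Example 4]{P1}). One therefore looks for a condition on the factor map under which the class is preserved.

For Markov measures such conditions were found by Chazottes and Ugalde \cite{CU03} and by Yoo \cite{Yoo}. For general H\"older potentials, an image potential with variations $O(\eta^{\sqrt n})$ was constructed on full shifts in \cite{CU11,KP}, and on shifts of finite type, under hypotheses on the factor map, in \cite{Kempton}. Exponential decay on full shifts is due to Redig and Wang \cite{RW}. Piraino \cite{P1} proved exponential decay for every fiber-wise mixing factor of a mixing shift of finite type, and later treated weaker hypotheses \cite{P2}. (Berghout and Verbitskiy \cite{BV} also attribute a version for H\"older potentials to Yoo.)

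The proof in \cite{P1} rests on the Ruelle--Perron--Frobenius theorem, Birkhoff's contraction theorem, a bound for Hilbert's metric on cones of H\"older functions, a dual formula for that metric, and the theory of $g$ functions. The proof in \cite{P2} is also based on cone contraction. Here we prove the theorem without any of these tools. To estimate a quotient $F/G$ of two partition functions, we subtract from $F$ half of the largest multiple of $G$ that fits under it. This at most triples our bound on the Lipschitz constant of the logarithm. Applying the transfer operator restores the bound, so the subtraction can be repeated.

The ingredients have precedents. The operators are those of \cite{P1}, and Lemma \ref{lem:main}(1) is a variant of an estimate in \cite[Lemma 9]{P1}. The candidate potential, the nested intervals that define it, and the direct check of the Gibbs inequality follow \cite{KP,Kempton}; see also \cite{P2}. Repeatedly splitting off a multiple of a reference density is the idea of Bowen's convergence proof for a single transfer operator \cite[Lemma 1.9]{Bowen}, and of coupling arguments such as \cite{KKM}. Our observation is that the denominator $G$ can itself serve as the reference, with the remainder measured by its largest ratio to $G$. No invariant density or conserved integral is then needed.

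Throughout, $\A$ and $\B$ are finite alphabets, $\Sigma_A\subseteq\A^{\N}$ is a topologically mixing shift of finite type with shift map $\sigma$, and $\pi:\A\to\B$ induces a $1$-block factor map $\pi:\Sigma_A\to Y$. A \emph{lift} of a word in $Y$ is an admissible word of $\Sigma_A$ that $\pi$ maps to it. Given a H\"older potential $\varphi$, fix $0<\theta<1$ such that $\varphi$ is Lipschitz for the metric
\[
d(x,x')=\theta^{\min\{i\,:\,x_i\neq x_i'\}}\leq 1 .
\]
Write $S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ\sigma^i$. An invariant probability measure $\mu_\varphi$ is a \emph{Gibbs state} for $\varphi$ if, for some constant $P$,
\begin{equation}\label{eq:gibbs}
\mu_\varphi[x_0\cdots x_{n-1}]\asymp e^{S_n\varphi(x)-nP}.
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between positive constants independent of $n$ and of the points involved. Replacing $\varphi$ by $\varphi-P$, we assume $P=0$. On a mixing shift of finite type each H\"older potential has exactly one Gibbs state \cite{Bowen}. We need this fact only to speak of \emph{the} Gibbs state.

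\begin{definition}\label{def:mix}
The map $\pi$ is \emph{fiber-wise mixing} if there is $N\geq1$ with the following property. Whenever $b_0\cdots b_N$ is admissible in $Y$, $\pi(a_0)=b_0$ and $\pi(a_N)=b_N$, some lift of $b_0\cdots b_N$ begins with $a_0$ and ends with $a_N$.
\end{definition}

\begin{theorem}[Piraino \cite{P1}]\label{thm:main}
If $\varphi:\Sigma_A\to\R$ is H\"older and $\pi$ is fiber-wise mixing, then there is a H\"older potential $\psi:Y\to\R$ whose Gibbs state is $\pi_*\mu_\varphi$.
\end{theorem}

From now on $\pi$ is fiber-wise mixing. We first express the projected measure through partition functions.

\begin{notation}
For a letter $b$ of $Y$ let $X_b=\{x\in\Sigma_A:\pi(x_0)=b\}$. For a word $w=b_0\cdots b_n$ admissible in $Y$ and $x\in X_{b_n}$, let $U_w(x)$ be the set of words $u$ of length $n$ such that $ux_0$ is a lift of $w$. Define $L_w:C(X_{b_0})\to C(X_{b_n})$ by
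\[
L_wf(x)=\sum_{u\in U_w(x)}e^{S_n\varphi(ux)}f(ux).
\]
For $n=0$ this is the identity.
\end{notation}

Splitting $u$ into two pieces shows that $L_{b_0\cdots b_n}=L_{b_k\cdots b_n}L_{b_0\cdots b_k}$. Since $L_w$ is linear and preserves order,
\begin{equation}\label{eq:mono}
\alpha g\leq f\leq\beta g\quad\Longrightarrow\quad \alpha L_wg\leq L_wf\leq \beta L_wg
\qquad(\alpha,\beta\in\R).
\end{equation}

\begin{lemma}\label{lem:cyl}
Let $w=b_0\cdots b_n$ be admissible in $Y$.
\begin{enumerate}
\item $U_w(x)$ is nonempty for every $x\in X_{b_n}$. Hence $L_wf>0$ whenever $f>0$.
\item Fix a point $x^a\in[a]$ for each $a\in\A$. Then, uniformly in $w$,
\[
\pi_*\mu_\varphi[w]\asymp\sum_{\pi(a)=b_n}L_w1(x^a).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction it is enough to treat $n=1$. As $\Sigma_A$ is mixing, $b_0b_1$ extends to the left to an admissible word of length $N+1$. By Definition \ref{def:mix} this word has a lift ending in $x_0$. The next to last letter of that lift belongs to $U_w(x)$.

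(2) The lifts of $w$ are the words $ua$ with $\pi(a)=b_n$ and $u\in U_w(x^a)$. By \eqref{eq:gibbs} and the boundedness of $\varphi$ we have $\mu_\varphi[ua]\asymp e^{S_n\varphi(ux^a)}$. Now sum over $u$ and $a$.
\end{proof}

Part (1) also shows that a word can be lifted, from right to left, as soon as all its $2$-blocks occur in $Y$. So $Y$ is a shift of finite type, and it is mixing because $\Sigma_A$ is. Part (2) suggests looking for $\psi(y)$ as the limit of $\log(L_{y_0\cdots y_n}1/L_{y_1\cdots y_n}1)$. We will show that these functions converge exponentially fast to a constant.

\section{Proof of Theorem \ref{thm:main}}

\begin{notation}
For a positive function $f$ on $X_b$ let $\ell(f)=\Lip(\log f)$, the Lipschitz constant of $\log f$ with respect to $d$. Fix an integer $m\geq N$ with $\theta^{m-N+1}\leq 1/4$, and put $D=N\log\abs{\A}+\frac14\Lip(S_m\varphi)$.
\end{notation}

\begin{lemma}\label{lem:main}
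Let $f$ and $g$ be positive Lipschitz functions on $X_{b_0}$.
\begin{enumerate}
\item If $w=b_0\cdots b_m$ is admissible in $Y$, then $\ell(L_wf)\leq D+\frac14\ell(f)$.
\item If $g\leq f/2$, then $\ell(f-g)\leq 2\ell(f)+\ell(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x,x'\in X_{b_m}$ and $t=d(x,x')$. We assign to each $u\in U_w(x)$ a word $u'\in U_w(x')$. If $x_0=x_0'$, take $u'=u$. Otherwise $t=1$, and we keep $u_0\cdots u_{m-N}$ and use Definition \ref{def:mix} to join $u_{m-N}$ to $x_0'$ by a lift of $b_{m-N}\cdots b_m$. In both cases $d(ux,u'x')\leq t/4$, so
\[
e^{S_m\varphi(ux)}f(ux)\leq e^{(\Lip(S_m\varphi)+\ell(f))t/4}\;e^{S_m\varphi(u'x')}f(u'x').
\]
The map $u\mapsto u'$ is injective in the first case and at most $\abs{\A}^{N}$-to-one in the second. So in both cases each $u'$ is used at most $\abs{\A}^{Nt}$ times. Summing over $u$ gives $L_wf(x)\leq e^{(D+\ell(f)/4)t}L_wf(x')$.

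(2) We have $\log(f-g)=\log f+H(\log g-\log f)$, where $H(s)=\log(1-e^s)$. For $s\leq-\log2$ we have $\abs{H'(s)}=e^s/(1-e^s)\leq1$, and the claim follows.
\end{proof}

We can now carry out the division.

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are finitely many functions $L_{bb'}1$, and each is positive and Lipschitz. Choose $K\geq4D$ so that all of them satisfy $\ell(L_{bb'}1)\leq K$ and $\abs{\log L_{bb'}1}\leq K$. Put $\rho=1-\frac12e^{-2K}$.

Fix $y\in Y$ and write $Z_{i,n}=L_{y_i\cdots y_n}1$. For $n\geq1$ let $I_n$ be the smallest closed interval containing the values of $Z_{0,n}/Z_{1,n}$ on $X_{y_n}$. By \eqref{eq:mono},
\[
[e^{-K},e^K]\supseteq I_1\supseteq I_2\supseteq\cdots .
\]

\emph{The intervals shrink exponentially.} For $q\geq0$ put
\[
n_q=1+qm,\qquad F_q=Z_{0,n_q},\qquad G_q=Z_{1,n_q},\qquad T_q=L_{y_{n_q}\cdots y_{n_{q+1}}},
\]
so that $F_{q+1}=T_qF_q$ and $G_{q+1}=T_qG_q$. Starting from $r_0=F_0$, define digits $c_q$ and remainders $r_q$ by
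\[
c_q=\tfrac12\min(r_q/G_q),\qquad r_{q+1}=T_q(r_q-c_qG_q).
\]
By linearity,
\begin{equation}\label{eq:div}
F_q=(c_0+\cdots+c_{q-1})\,G_q+r_q .
\end{equation}
We claim that $r_q>0$ and $\ell(r_q),\ell(G_q)\leq K$ for all $q$. This holds for $q=0$, since $r_0=L_{y_0y_1}1$ and $G_0=1$. If it holds for $q$, then $0<c_qG_q\leq r_q/2$, so $\ell(r_q-c_qG_q)\leq3K$ by Lemma \ref{lem:main}(2). Hence $r_{q+1}>0$, and Lemma \ref{lem:main}(1) bounds both $\ell(r_{q+1})$ and $\ell(G_{q+1})$ by $D+3K/4\leq K$. This proves the claim.

Let $M_q=\max(r_q/G_q)$. Since $\ell(r_q/G_q)\leq 2K$ and $d\leq1$, we have $c_q\geq\frac12e^{-2K}M_q$. Applying \eqref{eq:mono} to $0\leq r_q-c_qG_q\leq(M_q-c_q)G_q$ gives
\[
M_{q+1}\leq M_q-c_q\leq\rho M_q .
\]
By \eqref{eq:div}, the interval $I_{n_q}$ therefore has length at most $M_q\leq e^K\rho^q$.

\emph{The potential.} The nested intervals $I_n$ meet in a single point, which we call $e^{\psi(y)}$. Thus $\abs{\psi}\leq K$. Put $\eta=\rho^{1/m}$ and $C=e^{2K}/\rho$, neither of which depends on $y$. The logarithm is $e^K$-Lipschitz on $I_1$, so for all $n\geq1$ and $x\in X_{y_n}$,
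\begin{equation}\label{eq:key}
\abs{\log\frac{Z_{0,n}(x)}{Z_{1,n}(x)}-\psi(y)}\leq e^{2K}\rho^{\lfloor (n-1)/m\rfloor}\leq C\eta^n .
\end{equation}
The function $Z_{0,n}/Z_{1,n}$ depends on $y$ only through $y_0\cdots y_n$. Hence $\abs{\psi(y)-\psi(y')}\leq2C\eta^n$ whenever $y$ and $y'$ share these letters, and $\psi$ is H\"older.

\emph{The Gibbs inequality.} For $0\leq i<n$, apply \eqref{eq:key} to $\sigma^iy$ and $n-i$ to get
\[
\abs{\log Z_{i,n}(x)-\log Z_{i+1,n}(x)-\psi(\sigma^iy)}\leq C\eta^{n-i}.
\]
Summing over $i$ and using $Z_{n,n}=1$, we find that $\abs{\log Z_{0,n}(x)-S_n\psi(y)}\leq C/(1-\eta)$ for every $x\in X_{y_n}$. Lemma \ref{lem:cyl}(2) now gives
\[
\pi_*\mu_\varphi[y_0\cdots y_n]\asymp\sum_{\pi(a)=y_n}Z_{0,n}(x^a)\asymp e^{S_n\psi(y)}\asymp e^{S_{n+1}\psi(y)} .
\]
The measure $\pi_*\mu_\varphi$ is invariant because $\pi$ commutes with the shift. It is therefore the Gibbs state for $\psi$.
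\end{proof}

\begin{remark}
The proof also yields the H\"older continuity of the $g$ function of $\pi_*\mu_\varphi$, as in \cite{P1}. For this we use the standard fact that $\mu_\varphi=h\nu$, where the positive H\"older function $h$ and the measure $\nu$ are fixed by the transfer operator of $\varphi$ and by its dual, respectively \cite[Chapter 1]{Bowen}. Replace $\varphi$ by $\varphi+\log h-\log h\circ\sigma$, which has the same Gibbs state. Then $\pi_*\mu_\varphi[y_i\cdots y_n]=\int_{X_{y_n}}Z_{i,n}\,d\mu_\varphi$, and so
\[
\frac{\pi_*\mu_\varphi[y_0\cdots y_n]}{\pi_*\mu_\varphi[y_1\cdots y_n]}\in I_n .
\]
These ratios thus converge uniformly to $g=e^{\psi}$, and $\var_n\log g=O(\eta^n)$. We have not optimized $\eta$, and we do not claim the numerical rate that \cite{P1} records separately for full shifts.
\end{remark}

We close by noting that the same argument gives the H\"older case of \cite[Theorem 1.3]{P2}. There Definition \ref{def:mix} is imposed only when $a_0$ begins some lift of $b_0\cdots b_N$ and $a_N$ ends some lift of it. For $n\geq N$ let $V_n$ be the set of $x$ such that $x_0$ ends a lift of $y_{n-N}\cdots y_n$. Rerouting the last $N$ steps of a lift shows that, for $i\leq n-N$, the function $Z_{i,n}$ is positive on $V_n$ and zero elsewhere. Take $\ell$, $\min$ and $\max$ over these sets. Lemma \ref{lem:main}(1) remains valid for functions that are positive on $V_n$ and zero elsewhere, because $u$ and $u'$ have the same first letter. Start the division at $n_0=N+1$, with $K$ large enough for the finitely many possible pairs $F_0,G_0$. This gives \eqref{eq:key}, with a larger $C$, for $n>N$ and $x\in V_n$. The telescoping sum now stops at $\log Z_{n-N,n}$, which is uniformly bounded on $V_n$. Only points $x^a\in V_n$ contribute in Lemma \ref{lem:cyl}(2), so the Gibbs inequality follows as before.

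\begin{thebibliography}{99}

\bibitem{BV} S.~Berghout and E.~Verbitskiy. On regularity of functions of Markov chains. arXiv:2101.00608, 2021.

\bibitem{Bowen} R.~Bowen. \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}. Lecture Notes in Math. 470. Springer, 1975.

\bibitem{CU03} J.-R.~Chazottes and E.~Ugalde. Projection of Markov measures may be Gibbsian. \emph{J. Stat. Phys.} 111, 2003. arXiv:math/0211457.

\bibitem{CU11} J.-R.~Chazottes and E.~Ugalde. On the preservation of Gibbsianness under symbol amalgamation. In \emph{Entropy of Hidden Markov Processes and Connections to Dynamical Systems}, London Math. Soc. Lecture Note Ser. 385. Cambridge Univ. Press, 2011. arXiv:0907.0528.

\bibitem{Kempton} T.~Kempton. Factors of Gibbs measures for subshifts of finite type. \emph{Bull. Lond. Math. Soc.} 43, 2011.

\bibitem{KP} T.~Kempton and M.~Pollicott. Factors of Gibbs measures for full shifts. In \emph{Entropy of Hidden Markov Processes and Connections to Dynamical Systems}, London Math. Soc. Lecture Note Ser. 385. Cambridge Univ. Press, 2011.

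\bibitem{KKM} A.~Korepanov, Z.~Kosloff and I.~Melbourne. Explicit coupling argument for non-uniformly hyperbolic transformations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 149, 2019.

\bibitem{P1} M.~Piraino. Projections of Gibbs states for H\"older potentials. arXiv:1709.07561, 2017.

\bibitem{P2} M.~Piraino. Single site factors of Gibbs measures. arXiv:1905.03803, 2019.

\bibitem{RW} F.~Redig and F.~Wang. Transformations of one-dimensional Gibbs measures with infinite range interaction. \emph{Markov Process. Related Fields} 16, 2010.

\bibitem{Yoo} J.~Yoo. On factor maps that send Markov measures to Gibbs measures. \emph{J. Stat. Phys.} 141, 2010.

\end{thebibliography}

\end{document}
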